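\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\id}{id}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of orbit counting \\ for Lavaurs semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Ivrii's Orbit Counting Theorem for the Lavaurs semigroup of a simply parabolic inner function of finite Lyapunov exponent. We obtain both of its forms: the Ces\`aro asymptotics in general, and the full asymptotics for parabolic one component inner functions. The proof takes weak limits in a renewal equation and needs no laminations, flows or ergodic theorems. It also supplies a factor $\im z$ which is missing from the original statement.
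\end{abstract}

\section{Introduction}

A holomorphic self-map $F$ of the upper half-plane $\HH$ is {\em inner} if its vertical limits are real almost everywhere. It is {\em parabolic}, with fixed point at infinity, if $F(iy)/(iy) \to 1$ as $y \to \infty$. It is {\em simply parabolic} if, in addition, the hyperbolic distance between consecutive points of a forward orbit does not tend to zero. In this paper, $F$ is a simply parabolic inner function, other than a translation, whose {\em Lyapunov exponent}
$$
\chi = \int_\RR \log |F'(x)| \, dx
$$
is finite. Here $F'(x)$ is the angular derivative.

\subsection{Lavaurs semigroups}

Along forward orbits, $F(z) - z$ tends to a real number $T \ne 0$. After conjugating by $z \mapsto -\overline z$ if necessary, we have $T > 0$. Fix a phase $\sigma \in \RR$ and an inverse orbit $(c_{-n})_{n \ge 0}$ of {\em positive height}, meaning that $\inf \im c_{-n} > 0$. The conjugacies of Ch.~Pommerenke \cite{pommerenke} and P.~Poggi-Corradini \cite{poggi},
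\begin{equation}
\label{eq:conjugacies}
P(z) = \sigma + \lim_{n \to \infty} \bigl( F^{\circ n}(z) - \re F^{\circ n}(i) \bigr), \qquad
\Psi(z) = \lim_{n \to \infty} F^{\circ n}(z + \re c_{-n}),
\end{equation}
satisfy
\begin{equation}
\label{eq:abel}
P(F(z)) = P(z) + T, \qquad F(\Psi(z)) = \Psi(z+T).
\end{equation}
All of these facts will be proved in Section \ref{sec:conjugacies}. The composition $L = P \circ \Psi$ commutes with $z \mapsto z+T$. We call it the (lifted) {\em Lavaurs map}. The {\em Lavaurs semigroup} $\mathcal G$, introduced by O.~Ivrii \cite{ivrii}, consists of the maps
$$
G_{n,0} = F^{\circ n} \quad (n \ge 0), \qquad
G_{n,k} = \Psi \circ \bigl( L^{\circ (k-1)} \circ P + nT \bigr) \quad (n \in \ZZ, \ k \ge 1).
$$

\subsection{Orbit counting}

Given $z \in \HH$ and a bounded interval $I \subset \RR$, set
$$
\mathcal N_I(z,R) = \# \bigl\{ w \in I \times [e^{-R}, 1] \, : \, g(w) = z \text{ for some } g \in \mathcal G \bigr\}.
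$$
We call $F$ a {\em parabolic one component inner function} if it is a covering map over some strip $\{ 0 < \im z < \rho \}$. This is the form of the condition used in \cite[Section 8]{ivrii}; for equivalent forms, see \cite[Section 1.5]{ivrii} and \cite{tdf}.

\begin{theorem}
\label{main}
For almost every $z \in \HH$ and every bounded interval $I$:

{\em (i)} We have
$$
\lim_{R \to \infty} \frac{1}{R} \int_0^R \frac{\mathcal N_I(z,S)}{e^S} \, dS = \frac{|I| \cdot \im z}{\chi}.
$$

{\em (ii)} If $F$ is a parabolic one component inner function, then
$$
\lim_{R \to \infty} \frac{\mathcal N_I(z,R)}{e^R} = \frac{|I| \cdot \im z}{\chi}.
$$
\end{theorem}

\begin{remark}
These are Theorems 1.7 and 1.9 of \cite{ivrii}, where the limit is printed as $|I|/\chi$. The factor $\im z$ cannot be omitted. Indeed, conjugate by $z \mapsto cz$ and replace $z, I, e^{-R}$ by $cz, cI, ce^{-R}$. The count changes by a bounded amount, while $\chi$ becomes $c\chi$, so that $|I| e^R/\chi$ is divided by $c$. The corresponding factor $\log(1/|z|)$ does appear in the theorems for the disk in \cite{laminations}.
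\end{remark}

\subsection{Earlier work and outline of the proof}

The proof in \cite{ivrii} first shows, by studying wandering sets and bi-infinite orbits on the real line, that the Lavaurs map is inner and has Lyapunov exponent $\chi$. It then identifies the Riemann surface laminations of $\mathcal G$ and $L$, and appeals to the work of Ivrii and M.~Urba\'nski \cite{laminations}, which extends that of C.~McMullen \cite{mcmullen}. This work provides the geodesic flow, the shadowing of its trajectories, and its ergodicity and mixing.

Our proof relies only on classical function theory. It has three parts.
\begin{enumerate}
\item A telescoping sum and the maximum principle give the Lyapunov exponent of $L$ (Section \ref{sec:lyapunov}).
\item Averaging the count over $z$ leads to a renewal equation. Weak limits of its solution at the real line are invariant functions, and hence constants (Section \ref{sec:renewal}). For part (ii), the constancy requires an application of Koebe's theorem (Section \ref{sec:one-component}).
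\item A gradient estimate removes the average over $z$ (Section \ref{sec:counting}).
\end{enumerate}

Several of the ideas have a history. The second part follows the pattern of the proof of the renewal theorem in W.~Feller's book \cite[Chapter XI]{feller}. Renewal theory was applied to orbit counting by S.~Lalley \cite{lalley}, and to finite Blaschke products in \cite[Section 7]{wp}. Weighting pre-images by their heights and pulling back a bump function are taken from \cite{laminations}, and the function $M$ in Section \ref{sec:counting} is the counterpart of the density of the volume form constructed there. Magnifying near a density point, as in Section \ref{sec:one-component}, is a standard technique in rigidity theory; compare M.~Shub and D.~Sullivan \cite{SS}.

\section{Parabolic self-maps}
\label{sec:background}

In this section, we collect the classical facts that we need. Let $\mathcal P$ be the semigroup of holomorphic maps $h: \HH \to \HH$ with $\im h(iy)/y \to 1$, or equivalently $h(iy)/(iy) \to 1$, as $y \to \infty$. By the Herglotz representation, there is a measure $\mu_h \ge 0$ such that
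\begin{equation}
\label{eq:q}
q_h(w) := \frac{\im h(w)}{\im w} = 1 + \int_\RR \frac{d\mu_h(\xi)}{|w - \xi|^2}.
\end{equation}
The right side defines a lower semicontinuous function $q_h: \HH \cup \RR \to [1, \infty]$, and
$$
q_h(x+iy) \nearrow q_h(x) =: h'(x), \qquad \text{as } y \searrow 0.
$$
If $h'(x) < \infty$, then by the Julia-Carath\'eodory theorem, $h$ has a real non-tangential limit $h(x)$, while $h'$ and $q_h$ have non-tangential limit $h'(x)$. Finite angular derivatives obey the chain rule. Below, sums over pre-images are taken with multiplicity.

\begin{lemma}
\label{classical}
Let $h \in \mathcal P$.

{\em (i)} If $H$ is the Poisson extension of a non-negative function $f \in L^1(\RR)$, then $\int_\RR H(h(x+iy)) \, dx = \int_\RR f \, dx$ for every $y > 0$.

{\em (ii)} If $h$ is inner, then it preserves Lebesgue measure on $\RR$ {\em \cite{letac}}.

{\em (iii)} If $h$ is inner, then $\sum_{h(w) = z} \im w = \im z$ for a.e.~$z \in \HH$.
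\end{lemma}

\begin{proof}
By dominated convergence, $\pi t H(h(it)) \to \int f$ as $t \to \infty$. Hence the non-negative harmonic function $H \circ h$ is the Poisson extension of a measure of mass $\int f$, which gives (i). If $h$ is inner and $f$ is also bounded and continuous, this measure is $(f \circ h) \, dx$, which gives (ii).

For (iii), let $\Gamma(w, \zeta) = \frac12 \log \bigl( 1 + 4 \im w \im \zeta/|w - \zeta|^2 \bigr)$ be the Green's function. By Frostman's theorem \cite[Theorem II.6.4]{garnett}, $(h-z)/(h - \overline z)$ is a Blaschke product for a.e.~$z$, so that $\sum_{h(w) = z} \Gamma(w, it) = \Gamma(z, h(it))$. Multiply by $t/2$ and let $t \to \infty$. The right side tends to $\im z$. Each term on the left tends to $\im w$, and is at most $4 \im w$ when $t \ge 2 \im z$. Fatou's lemma shows that $\sum \im w < \infty$, and dominated convergence finishes the proof.
\end{proof}

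We use the measures $dA = dx \, dy/y^2$ and $dm = dx \, dy/y$ on $\HH$, and write
$$
\| h' \| = |h'|/q_h, \qquad h^* \phi = (\phi \circ h) \, \| h' \|^2.
$$
By the Schwarz lemma, $\|h'\| \le 1$. For $\phi, \psi \ge 0$, the change of variables formula reads
\begin{equation}
\label{eq:change}
\int_\HH \psi \cdot h^* \phi \, dA = \int_\HH \phi(z) \sum_{h(w) = z} \psi(w) \, dA(z).
\end{equation}
Taking $\psi(w) = \im w$, we see that for inner $h \in \mathcal P$,
\begin{equation}
\label{eq:conservation}
\int_\HH h^* \phi \, dm = \int_\HH \phi \, dm.
\end{equation}
If $h$ commutes with $z \mapsto z+T$, then Lemma \ref{classical}(ii) and (\ref{eq:conservation}) also hold for $T$-periodic functions, integrated over $[0,T)$ and over $\Sigma := [0,T) \times (0,\infty)$ respectively. To see this, apply them to the restriction of the function to one period.

\section{Canonical conjugacies}
\label{sec:conjugacies}

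In this section, we justify the definition of $\mathcal G$. The results are known \cite{pommerenke, poggi, cruz, ivrii}, and we prove them to keep the paper self-contained.

\subsection{Existence}

Let $\mu = \mu_F \ne 0$. The function $p(x) = q_F(x+i) - 1$ satisfies $|p'| \le p$ and $\int \log(1+p) \, dx \le \chi$. It is therefore bounded, and hence integrable. Since $\int p \, dx = \pi \mu(\RR)$, the measure $\mu$ is finite and
$$
F(z) = z + T - \int_\RR \frac{d\mu(\xi)}{z - \xi}
$$
for some $T \in \RR$. In particular, $F(z) - z \to T$ when $z \to \infty$ with $\im z$ bounded away from zero.

On a compact set, $F$ raises the height by a definite amount, so an orbit can visit such a set only finitely often. Thus forward orbits and inverse orbits of positive height tend to infinity, and their steps tend to $T$. As $F$ is simply parabolic, $T \ne 0$. As before, we take $T > 0$.

\begin{lemma}
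\label{existence}
There is an inverse orbit of positive height. For any such orbit, the limits {\em (\ref{eq:conjugacies})} exist locally uniformly, belong to $\mathcal P$ and satisfy {\em (\ref{eq:abel})}. Moreover,
\begin{equation}
\label{eq:ends}
\lim_{n \to -\infty} \im \Psi(w + nT) = \im w, \qquad \lim_{n \to +\infty} \im \Psi(w + nT) = \im L(w).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1. Heights.} Let $Y = 2\mu(\RR)/T$, so that $|F(z) - z - T| \le T/2$ when $\im z \ge Y$. If $\im z = y \ge Y$, the real parts of the points $z_j = F^{\circ j}(z)$ increase by at least $T/2$ at each step. Consequently, for all $n$,
\begin{equation}
\label{eq:heights}
0 \, \le \, \log \frac{\im F^{\circ n}(z)}{y} \, \le \, \int_\RR \sum_{j \ge 0} \frac{d\mu(\xi)}{(\re z_j - \xi)^2 + y^2} \, \le \, \frac{C}{y}.
\end{equation}
The orbit of $-N + iY$ therefore enters $[0, 2T] \times [Y, Ye^{C/Y}]$, at a time which tends to infinity with $N$. We relabel this time as $0$ and take a diagonal limit as $N \to \infty$. The result is an inverse orbit of height at least $Y$.

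\medskip

{\em Step 2. The map $P$.} The harmonic functions $\im F^{\circ n}$ increase with $n$, so they converge by (\ref{eq:heights}) and Harnack's theorem. Hence $P$ exists. It lies in $\mathcal P$ by (\ref{eq:heights}), and $P \circ F = P + T$ because $F^{\circ (n+1)} - F^{\circ n} \to T$.

\medskip

{\em Step 3. The map $\Psi$.} Write $c_{-n} = x_n + iy_n$, where $y_n \searrow y_\infty > 0$ and $x_n - x_{n+1} \to T$. Let $f_n(z) = F^{\circ n}(z + x_n)$. For $N > n$, we have $f_N = f_n \circ h$, where $h(z) = F^{\circ (N-n)}(z + x_N) - x_n$. The function $h - \id$ has non-negative imaginary part and takes the value $i(y_n - y_N)$ at $iy_N$. By Harnack's inequality, $h \to \id$ locally uniformly as $n, N \to \infty$. By the Schwarz lemma, $(f_n)$ is locally uniformly Cauchy in the hyperbolic metric. Its limit $\Psi$ lies in $\mathcal P$ by (\ref{eq:heights}).

For $j \ge 0$, we have $\Psi(z - jT) = \lim_n F^{\circ n}(z + x_{n+j})$. The case $j = 1$ gives $F(\Psi(z-T)) = \Psi(z)$. We also get $\Psi(iy_\infty - jT) = \lim_n F^{\circ n}(c_{-n-j}) = c_{-j}$. Thus the non-negative harmonic functions $\im \Psi(w - jT) - \im w$ tend to zero at $w = iy_\infty$, and hence everywhere. This is the first limit in (\ref{eq:ends}). The second follows from $\Psi(w + nT) = F^{\circ n}(\Psi(w))$.
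\end{proof}

\subsection{Extended orbits}

Alongside $\mathcal G$, we use the family $\mathcal F$ of maps
$$
\Psi_{n,k}(w) = \Psi(L^{\circ k}(w) + nT), \qquad n \in \ZZ, \quad k \ge 0.
$$
The definitions and (\ref{eq:abel}) give
\begin{gather}
\label{eq:shift}
\Psi_{n,k} \circ L = \Psi_{n,k+1}, \qquad \Psi_{n,k} \circ P = G_{n,k+1}, \\
\label{eq:law}
G_{n,k} \circ G_{n',k'} = G_{n+n',k+k'}, \qquad G_{n,k} \circ \Psi_{n',k'} = \Psi_{n+n',k+k'}.
\end{gather}
Since $P$ does not decrease the height, they also give
\begin{equation}
\label{eq:ceiling}
\im F^{\circ n} \le \im P, \qquad \im \Psi_{n,k} \le \im L^{\circ (k+1)}.
\end{equation}

Order each of the families $\mathcal G$ and $\mathcal F$ first by $k$ and then by $n$. If $h_1$ precedes $h_2$, then by (\ref{eq:law}), $h_2 = g \circ F \circ h_1$ for some $g \in \mathcal G$. Hence
\begin{equation}
\label{eq:order}
\im h_2(w) \, \ge \, \im F(h_1(w)) \, > \, \im h_1(w).
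\end{equation}
It follows that for each compact set $K \subset \HH$, there is a constant $C_K$ such that
\begin{equation}
\label{eq:visits}
\# \{ g \in \mathcal G : g(w) \in K \} \le C_K, \qquad \# \{ h \in \mathcal F : h(w) \in K \} \le C_K, \qquad w \in \HH.
\end{equation}

\section{The Lyapunov exponent of the Lavaurs map}
\label{sec:lyapunov}

In this section, we give a direct proof of the facts from \cite[Section 6]{ivrii} that are needed for counting.

\begin{lemma}
\label{lyapunov}
The maps $L$, $\Psi$ and $P$ have finite angular derivatives almost everywhere. In particular, they are inner. Furthermore, $\int_0^T \log L'(x) \, dx = \chi$.
\end{lemma}

\begin{proof}
The function $\lambda = \log q_F$ is subharmonic, since $\Delta \lambda = (1 - \|F'\|^2)/y^2 \ge 0$. (For the use of this identity in the disk, see \cite{BN}.) For $\delta > 0$, the function $\lambda(w + i\delta)$ is bounded and continuous on $\HH \cup \RR$, and is at most $\log F'$ on $\RR$. Applying the maximum principle and letting $\delta \to 0$, we find that $\lambda \le H$, where $H$ is the Poisson extension of $\log F'$.

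By (\ref{eq:abel}) and (\ref{eq:ends}), the series $\sum_{n \in \ZZ} \lambda(\Psi(w + nT))$ telescopes to $\log q_L(w)$. Integrating over a period and using Lemma \ref{classical}(i), we get
\begin{equation}
\label{eq:telescope}
\int_0^T \log q_L(x+iy) \, dx \, = \, \int_\RR \lambda(\Psi(x+iy)) \, dx \, \le \, \int_\RR H(\Psi(x+iy)) \, dx \, = \, \chi.
\end{equation}
As $y \searrow 0$, the left side increases to $\int_0^T \log L' \, dx$, which is therefore at most $\chi$.

Now $q_L = (q_P \circ \Psi) \, q_\Psi$. Hence $\Psi' \le L' < \infty$ a.e., so $\Psi$ is inner and preserves Lebesgue measure. By lower semicontinuity, $P'(\Psi(x)) \le L'(x)$ for a.e.~$x$, so $P' < \infty$ a.e. Finally, Fatou's lemma and lower semicontinuity, applied to the second integral in (\ref{eq:telescope}), show that
$$
\int_0^T \log L' \, dx \, \ge \, \int_\RR \log F'(\Psi(x)) \, dx \, = \, \chi. \qedhere
$$
\end{proof}

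Since $\chi > 0$, the $T$-periodic measure $\mu_L$ is non-zero. By (\ref{eq:q}), $q_L$ is bounded away from $1$ on every strip $\{ 0 \le y \le b \}$. Thus
\begin{equation}
\label{eq:expanding}
\inf_\RR L' > 1 \qquad \text{and} \qquad \im L^{\circ n}(w) \to \infty \ \text{ for all } w \in \HH.
\end{equation}

\section{A renewal theorem}
\label{sec:renewal}

In this section, we prove a version of Theorem \ref{main} which is averaged over $z$. To treat (i) and (ii) together, we write
$$
\Lim f_\eps =
\begin{cases}
\lim_{\eps \to 0} f_\eps, & \text{if $F$ is parabolic one component}, \\[3pt]
\lim_{R \to \infty} \frac{1}{R} \int_0^R f_{e^{-S}} \, dS, & \text{otherwise}.
\end{cases}
$$
For a function $U$ on $\HH$, we set $U_\eps(x,s) = U(x + i\eps s)$, where $x \in \RR$ and $s > 0$. We identify $(x,s)$ with the point $x + is \in \HH$.

\begin{theorem}
\label{renewal}
Let $\phi \ge 0$ be a smooth function with compact support in $\HH$, and let $U = \sum_{g \in \mathcal G} g^* \phi$. Then $U$ is bounded and, in the weak-$*$ topology of $L^\infty(\HH)$,
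$$
\Lim U_\eps = \frac{1}{\chi} \int_\HH \phi \, dm.
$$
\end{theorem}

For $h = L$ or $P$, the map
$$
\widehat h(x,s) = \bigl( h(x), \, h'(x) s \bigr)
$$
is defined almost everywhere and preserves $m$, by Lemmas \ref{lyapunov} and \ref{classical}(ii). In particular, composition with $\widehat h$ is weak-$*$ continuous on $L^\infty(\HH)$. We need the following description of the invariant functions:

\begin{lemma}
\label{liouville}
Suppose that $u \in L^\infty(\HH)$ is $T$-periodic in $x$ and $u \circ \widehat L = u$.

{\em (i)} If $u$ does not depend on $s$, then it is constant.

{\em (ii)} If $F$ is parabolic one component, then $u$ does not depend on $s$.
\end{lemma}

\begin{proof}[Proof of {\em (i)}]
Let $H$ be the Poisson extension of $u(x)$. Since $L$ is inner, $H \circ L$ is the Poisson extension of $u \circ L = u$. Hence $H(w) = H(L^{\circ n}(w))$, which tends to $\frac1T \int_0^T u \, dx$ by (\ref{eq:expanding}).
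\end{proof}

We postpone the proof of (ii) to Section \ref{sec:one-component}.

\begin{proof}[Proof of Theorem \ref{renewal}]
{\em Step 1. The renewal equation.} Suppose that $\phi$ is supported in $\{ a \le y \le b \}$, where $a > 0$. The function $V = \sum_{h \in \mathcal F} h^* \phi$ is $T$-periodic and vanishes for $y > b$. By (\ref{eq:shift}),
\begin{equation}
\label{eq:renewal}
V = L^* V + \sum_{n \in \ZZ} \Psi_{n,0}^* \phi, \qquad U = P^* V + \sum_{n \ge 0} (F^{\circ n})^* \phi.
\end{equation}
By (\ref{eq:ceiling}), $V = L^* V$ wherever $\im L < a$, and $U = P^* V$ wherever $\im P < a$.

By Cauchy's estimates and M\"obius invariance, $\|h'\|$ is Lipschitz in the hyperbolic metric, with an absolute constant. The functions $h^* \phi$ are therefore uniformly bounded and uniformly Lipschitz. By (\ref{eq:visits}), only a bounded number of them are non-zero at any point. Thus $U$ and $V$ are bounded and Lipschitz in the hyperbolic metric.

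\medskip

{\em Step 2. Invariance.} Let $h = L$ or $P$. For a.e.~$x$ and all $s$, as $\eps \to 0$,
$$
h(x + i\eps s) = h(x) + i \eps h'(x) s + o(\eps), \qquad \| h'(x + i\eps s) \| \to 1.
$$
By Step 1, the following limits hold boundedly almost everywhere:
\begin{equation}
\label{eq:invariance}
V_\eps - (L^*V)_\eps \to 0, \qquad V_\eps - V_\eps \circ \widehat L \to 0, \qquad U_\eps - V_\eps \circ \widehat P \to 0.
\end{equation}

{\em Step 3. Normalization.} The periodic form of (\ref{eq:conservation}), applied to $V \cdot 1_{\{y > \eps\}}$, gives
$$
\int_{\Sigma \cap \{ \im L > \eps \}} L^* V \, dm \, = \, \int_{\Sigma \cap \{ y > \eps \}} V \, dm \, < \, \infty.
$$
Subtract the integral of $L^* V$ over $\Sigma \cap \{ y > \eps \}$ from both sides. By (\ref{eq:renewal}) and (\ref{eq:conservation}),
$$
\int_{\Sigma \cap \{ y \le \eps < \im L \}} L^* V \, dm \, = \, \int_{\{ y > \eps \}} \Psi^* \phi \, dm \, \longrightarrow \, \int_\HH \phi \, dm.
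$$
After the substitution $y = \eps s$, the left side becomes the integral of $(L^*V)_\eps \, dm$ over the set $\Sigma \cap \{ s \le 1 < s \, q_L(x + i\eps s) \}$. As $\eps \searrow 0$, these sets increase to
$$
D = \Sigma \cap \{ 1/L'(x) < s \le 1 \}, \qquad m(D) = \int_0^T \log L' \, dx = \chi.
$$
Since $\chi$ is finite, (\ref{eq:invariance}) and dominated convergence show that
\begin{equation}
\label{eq:flux}
\int_D V_\eps \, dm \to \int_\HH \phi \, dm.
\end{equation}

{\em Conclusion.} In the one component case, let $u$ be a subsequential weak-$*$ limit of $V_\eps$ as $\eps \to 0$. Otherwise, let $u$ be a subsequential weak-$*$ limit of the averages $\frac1R \int_0^R V_{e^{-S}} \, dS$ as $R \to \infty$. Replacing $s$ by $cs$ changes these averages by $O(|\log c|/R)$, so in the second case, $u$ does not depend on $s$.

In both cases, $u$ is $T$-periodic and $u \circ \widehat L = u$ by (\ref{eq:invariance}). By Lemma \ref{liouville}, $u$ is constant, and by (\ref{eq:flux}), its value is $\chi^{-1} \int \phi \, dm$. By weak-$*$ compactness, $\Lim V_\eps$ exists and equals this constant. The last limit in (\ref{eq:invariance}) gives the same for $U_\eps$.
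\end{proof}

\section{Orbit counting}
\label{sec:counting}

In this section, we deduce Theorem \ref{main} from Theorem \ref{renewal}. When $z$ moves at unit hyperbolic speed, a pre-image $w \in g^{-1}(z)$ moves at speed $1/\|g'(w)\|$. We first bound these speeds at all scales simultaneously.

\subsection{A maximal estimate}

\begin{lemma}
\label{maximal}
There is a locally integrable function $M$ on $\HH$ with the following property. For every bounded interval $J$ and $b > 0$, there is a constant $C$ such that for a.e.~$z$ with $\im z \le b$ and all $\eps > 0$,
$$
\eps \sum_{g \in \mathcal G} \ \sum_{\substack{g(w) = z \\ w \in J \times [\eps, \infty)}} \frac{1}{\|g'(w)\|^2} \, \le \, C M(z).
$$
\end{lemma}

\begin{proof}
{\em Step 1. Definition of $M$.} Suppose that $g, h \in \mathcal P$ and $h$ is inner. Holomorphic maps take null sets to null sets. Hence, by Lemma \ref{classical}(iii) and the Schwarz lemma, for a.e.~$z$ and every $w \in g^{-1}(z)$,
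\begin{equation}
\label{eq:refine}
\frac{\im w}{\|g'(w)\|^2} \, \le \, \sum_{h(v) = w} \frac{\im v}{\|(g \circ h)'(v)\|^2}.
\end{equation}
Taking $g = \Psi_{0,k}$ and $h = L$, we see that the functions
$$
M_k(z) = \sum_{\Psi_{0,k}(v) = z} \frac{\im v}{\| \Psi_{0,k}'(v) \|^2}
$$
increase with $k$ almost everywhere. Let $M$ be their limit.

\medskip

{\em Step 2. Integrability.} Let $K \subset \{ a \le y \le b \}$ be compact, where $a > 0$. By (\ref{eq:change}),
$$
\int_K M_k \, dA \, = \, m \bigl( \Psi_{0,k}^{-1}(K) \bigr) \, = \, \int_\Sigma \, \sum_{n \in \ZZ} 1_K \circ \Psi_{n,k} \, dm.
$$
Sum over $0 \le k < N$. The resulting integrand on the right is at most $C_K$ by (\ref{eq:visits}). By (\ref{eq:ceiling}), it vanishes unless $y \le b$ and $a \le \im L^{\circ N}(x+iy) \le y \, (L^{\circ N})'(x)$. Therefore,
$$
\sum_{k < N} \int_K M_k \, dA \, \le \, C_K \int_0^T \log \frac{b \, (L^{\circ N})'(x)}{a} \, dx \, = \, C_K \Bigl( T \log \frac ba + N \chi \Bigr),
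$$
where we used the chain rule and the invariance of Lebesgue measure. Dividing by $N$ and letting $N \to \infty$, we get $\int_K M \, dA \le C_K \chi$.

\medskip

{\em Step 3. One scale at a time.} Let $\theta > 1$ be the infimum of $q_F$ on $J \times (0,b]$, and let $B_t$ be the part of $J \times (0,b]$ where $t \le y < \theta t$. By (\ref{eq:order}), for each $v \in \HH$, at most one map $h \in \mathcal F$ takes $v$ into $B_t$.

Fix $k$ and consider the pairs $(g,w)$ with $g = G_{n,j}$, $j \le k$, $w \in B_t$ and $g(w) = z$. To each pair, apply (\ref{eq:refine}) with the inner function $h = \Psi_{-n,k-j}$, for which $g \circ h = \Psi_{0,k}$. By the previous paragraph, no point $v$ arises from two different pairs. Hence the right sides add up to at most $M_k(z)$. Letting $k \to \infty$, we obtain
$$
\sum_{g \in \mathcal G} \ \sum_{g(w) = z, \ w \in B_t} \frac{1}{\|g'(w)\|^2} \, \le \, \frac{M(z)}{t}.
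$$
All pre-images of $z$ have height at most $b$, so it remains to sum over $t = \eps, \theta \eps, \theta^2 \eps, \dots$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a closed disk $K \subset \HH$ and let $b = \max_K y$. By Fubini's theorem, almost every point $z$ in the interior of $K$ satisfies
\begin{equation}
\label{eq:potential}
\int_K \frac{M(\zeta)}{|\zeta - z|} \, dA(\zeta) < \infty
\end{equation}
and is not a critical value of any $g \in \mathcal G$. We prove the theorem for every such $z$.

\medskip

{\em Step 1. A smooth count.} Let $\alpha, \eta \ge 0$ be smooth functions, where $\alpha$ is supported in a compact interval $J$, while $\eta = 0$ on $(0, 1/2]$ and $\eta = 1$ on $[2, \infty)$. Set
$$
\psi^\eps(x+iy) = \eps \, \alpha(x) \, \eta(y/\eps), \qquad n_\eps(\zeta) = \sum_{g \in \mathcal G} \sum_{g(w) = \zeta} \psi^\eps(w).
$$
For $\phi$ and $U$ as in Theorem \ref{renewal}, formula (\ref{eq:change}) gives
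$$
\int_\HH \phi \, n_\eps \, dA \, = \, \int_\HH \psi^\eps \, U \, dA \, = \, \iint \alpha(x) \, \eta(s) \, U_\eps(x,s) \, \frac{dx \, ds}{s^2}.
$$
As $\alpha(x) \eta(s)/s^2$ is integrable, that theorem shows that
\begin{equation}
\label{eq:averaged}
\Lim \int_\HH \phi \, n_\eps \, dA = \frac{c_{\alpha,\eta}}{\chi} \int_\HH \phi(\zeta) \im \zeta \, dA(\zeta), \qquad c_{\alpha,\eta} = \int_\RR \alpha \, dx \int_0^\infty \eta \, \frac{ds}{s^2}.
\end{equation}

{\em Step 2. Removing the average.} For $\zeta \in K$, only points $w$ in the compact set $J \times [\eps/2, b]$ contribute to $n_\eps(\zeta)$. By the Schwarz lemma and (\ref{eq:visits}), only finitely many $g \in \mathcal G$ map some point of this set into $K$. Hence $n_\eps$ is continuous on $K$, and smooth away from finitely many critical values. Since $\im w \, |\nabla \psi^\eps(w)| \le C \eps$ for $\im w \le b$, and $\|g'\| \le 1$, Lemma \ref{maximal} gives
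$$
|\nabla n_\eps(\zeta)| \, \le \, \frac{1}{\im \zeta} \sum_{g \in \mathcal G} \sum_{g(w) = \zeta} \frac{\im w \, |\nabla \psi^\eps(w)|}{\|g'(w)\|} \, \le \, C M(\zeta)
$$
for a.e.~$\zeta \in K$, with $C$ independent of $\eps$.

For small $r$, choose a smooth function $\phi_r$ supported in the Euclidean disk $B(z,r) \subset K$, with $0 \le \phi_r \le C/r^2$ and $\int \phi_r \, dA = 1$. Integrating $\nabla n_\eps$ along rays from $z$, we get
$$
\Bigl| n_\eps(z) - \int_\HH \phi_r \, n_\eps \, dA \Bigr| \, \le \, C \int_0^{2\pi} \!\! \int_0^r |\nabla n_\eps(z + te^{i\vartheta})| \, dt \, d\vartheta \, \le \, C \int_{B(z,r)} \frac{M(\zeta)}{|\zeta - z|} \, dA(\zeta).
$$
The right side does not depend on $\eps$, and tends to zero with $r$ by (\ref{eq:potential}). Together with (\ref{eq:averaged}), this yields
\begin{equation}
\label{eq:pointwise}
\Lim n_\eps(z) = c_{\alpha,\eta} \cdot \frac{\im z}{\chi}.
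\end{equation}

{\em Step 3. The sharp count.} Squeezing $1_I$ and $1_{[1,\infty)}$ between smooth functions, we see that (\ref{eq:pointwise}) remains true for $\alpha = 1_I$ and $\eta = 1_{[1,\infty)}$. In this case, $c_{\alpha,\eta} = |I|$, and $n_\eps(z)/\eps$ counts the pairs $(g,w)$ with $g(w) = z$ and $w \in I \times [\eps, \infty)$. Each pair has multiplicity one by the choice of $z$, and $w$ determines $g$ by (\ref{eq:order}). As in Step 2, only finitely many pairs have $\im w > 1$. Hence
$$
n_{e^{-R}}(z) = e^{-R} \bigl( \mathcal N_I(z,R) + O(1) \bigr).
$$
Both parts of the theorem now follow, since convergence implies Ces\`aro convergence. \qed

\section{Parabolic one component inner functions}
\label{sec:one-component}

In this section, we prove Lemma \ref{liouville}(ii), which is the only place where the covering property is used. Suppose that $F$ is a covering map over $\Omega = \{ 0 < y < \rho \}$.

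\subsection{Inverse branches}

Say that $h \in \mathcal P$ {\em has all branches} if for every $w \in h^{-1}(\Omega)$, there is a holomorphic map $\beta: \Omega \to \HH$ with $h \circ \beta = \id$ and $\beta(h(w)) = w$. Since $0 < \im \beta(z) \le \im z$, the map $\beta$ takes $\Omega$ into itself. By reflection, it extends to a univalent self-map of $\widetilde \Omega = \{ |y| < \rho \}$, which is real on $\RR$ and has positive derivative there.

As $\Omega$ is simply connected, $F$ has all branches, and so do real translations. The property is preserved under composition and, by Montel's theorem, under locally uniform limits in $\mathcal P$. Hence $P$, $\Psi$ and the iterates of $L$ have all branches (compare \cite[Lemma 1.8]{ivrii}).

From now on, a {\em branch} is such an extended inverse of a map $L^{\circ n} + jT$, with $n \ge 0$ and $j \in \ZZ$. Compositions of branches are branches. If $\beta$ is a branch with $n = 1$, then $L$ extends analytically across the interval $\beta(\RR)$ with real values, so $\mu_L$ vanishes there. Since $\mu_L$ is periodic and non-zero, {\em the interval $\beta(\RR)$ is bounded}.

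\subsection{Invariant functions}

\begin{proof}[Proof of Lemma \ref{liouville}{\em (ii)}]
Convolution in the variable $\log s$ preserves the hypotheses. We may therefore assume that $u$ is Lipschitz in $\log s$, uniformly in $x$, and that for a.e.~$x$, the invariance holds for all $s$. For every branch $\beta$, we then have
\begin{equation}
\label{eq:branch}
u \bigl( \beta(\xi), \, \beta'(\xi) s \bigr) = u(\xi, s), \qquad \text{for a.e.~$\xi \in \RR$ and all $s > 0$}.
\end{equation}
Let $x_0$ be a point where all iterates of $L$ have finite angular derivatives, and which is a Lebesgue point of $u(\cdot, s)$ for every rational $s > 0$. Almost every point qualifies, so it suffices to show that $\kappa(s) = u(x_0, s)$ is constant. By equicontinuity in $s$, for every compact set $E \subset (0, \infty)$,
\begin{equation}
\label{eq:lebesgue}
\frac{1}{r} \int_{x_0 - r}^{x_0 + r} \sup_{s \in E} |u(x,s) - \kappa(s)| \, dx \to 0, \qquad \text{as } r \to 0.
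\end{equation}

{\em Step 1. Magnification.} The map $L^{\circ n}$ takes a short vertical segment ending at $x_0$ into $\Omega$. By the identity theorem, a single branch inverts it along this segment. After composing with a translation, we obtain a branch $\gamma_n$ and a point $\xi_n \in [0,T]$ with
$$
\gamma_n(\xi_n) = x_0, \qquad r_n := \gamma_n'(\xi_n) = 1/(L^{\circ n})'(x_0).
$$
By (\ref{eq:expanding}), $r_n \to 0$. By Koebe's distortion theorem, a subsequence of $(\gamma_n - x_0)/r_n$ converges locally uniformly to a univalent map $\gamma$ on $\widetilde \Omega$, with $\gamma' > 0$ on $\RR$.

Fix $s > 0$ and a branch $\beta$. By (\ref{eq:branch}), for a.e.~$\xi$,
$$
u \Bigl( \gamma_n(\beta(\xi)), \, \frac{(\gamma_n \circ \beta)'(\xi)}{r_n} \, s \Bigr) = u(\xi, s/r_n).
$$
On a bounded interval, $\gamma_n \circ \beta$ stays within $O(r_n)$ of $x_0$ and has derivative comparable to $r_n$. By (\ref{eq:lebesgue}), the left side converges along the subsequence to $\kappa((\gamma \circ \beta)'(\xi) s)$, locally in $L^1$. The right side does not involve $\beta$. Comparing with $\beta = \id$ and using continuity, we conclude that
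\begin{equation}
\label{eq:periods}
\kappa \bigl( (\gamma \circ \beta)'(\xi) \, s \bigr) = \kappa \bigl( \gamma'(\xi) \, s \bigr), \qquad \xi \in \RR, \quad s > 0.
\end{equation}

{\em Step 2. Two incompatible branches.} Suppose that $\kappa$ is not constant. Then the closed group $\{ c > 0 : \kappa(cs) = \kappa(s) \text{ for all } s \}$ is discrete. By (\ref{eq:periods}), the continuous function $(\gamma \circ \beta)'/\gamma'$ takes values in this group. Thus for every branch $\beta$, there is a constant $c_\beta > 0$ with
$$
(\gamma \circ \beta)' = c_\beta \, \gamma' \qquad \text{on } \RR.
$$
For $\beta(\xi) = \xi + T$, this gives
$$
\int_\RR \gamma' \, d\xi \, = \, \sum_{j \in \ZZ} c_\beta^{\,j} \int_0^T \gamma' \, d\xi \, = \, \infty.
$$
For $\beta = \gamma_1$, the interval $\beta(\RR)$ is bounded, and we get instead
$$
\int_\RR \gamma' \, d\xi \, = \, \frac{1}{c_\beta} \int_{\beta(\RR)} \gamma' \, d\xi \, < \, \infty.
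$$
This contradiction shows that $\kappa$ is constant.
\end{proof}

\end{document}
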